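\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand\headd{\mathbin{\prec\mkern-3mu\prec_{\rm hd}}}
\newcommand\taill{\mathbin{\prec\mkern-3mu\prec_{\rm tl}}}

\begin{document}

\title[Interpolation spaces for noncommutative Hardy couples]{The Lorentz-Shimogaki-Arazy-Cwikel Theorem for noncommutative Hardy spaces}
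\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all interpolation spaces for the couples $(H_p,H_q)$, $1\leq p<q\leq\infty$, of Hardy spaces associated with a semifinite subdiagonal algebra or a nest algebra. In particular, these are Calder\'on-Mityagin couples, which is the noncommutative version of a theorem of P.~Jones. The same holds for invariant subspaces and for the corresponding quotients. For $p<1$ the description fails already on the disc.
\end{abstract}

\maketitle

\section{Introduction}

There are few couples for which all interpolation spaces can be listed. The model case is $(L_p,L_q)$. It was settled for $1\leq p<q\leq\infty$ by Calder\'on \cite{Cal66}, Mityagin \cite{Mit65}, Lorentz and Shimogaki \cite{LS71}, Sparr \cite{Spa78}, and Arazy and Cwikel \cite{AC84}. Prompted by noncommutative analysis, Cadilhac \cite{Cad19} and Cadilhac, Sukochev and Zanin \cite{CSZ} extended the description to the quasi-Banach setting.

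The answer involves two orders. Let $\mu(f)$ denote the decreasing rearrangement of a function $f$ on $(0,\infty)$. {\bf Head} and {\bf tail majorization} are given by
$$g\headd f\ \Leftrightarrow\ \forall t>0,\ \int_0^t\mu(g)\leq\int_0^t\mu(f),
\qquad
g\taill f\ \Leftrightarrow\ \forall t>0,\ \int_t^\infty\mu(g)\leq\int_t^\infty\mu(f).$$
Call a quasi-Banach function space $G$ {\bf $p$-head monotone} if $f\in G$ and $|g|^p\headd|f|^p$ imply $g\in G$ and $\|g\|_G\leq c_G\|f\|_G$. Define {\bf $q$-tail monotone} spaces in the same way. By \cite{CSZ}, these two properties together characterize the interpolation spaces for $(L_p,L_q)$. For $p\geq1$, the description carries over to noncommutative $L_p$-spaces by the work of Dodds, Dodds and de Pagter \cite{DDP92}.

These results rest on cutting a function, or an operator, along its level sets. For Hardy spaces, such cutting destroys analyticity. In the classical case the obstacle was overcome by Jones, in two stages. He first computed the real and complex interpolation spaces for $(H_1,H_\infty)$ \cite{Jon83}. He then proved that $(H_1,H_\infty)$ is a Calder\'on-Mityagin couple, and so found all of its interpolation spaces \cite{Jon84}. Xu \cite{Xu92} and Kislyakov and Xu \cite{KX00} extended the second result by constructing partial retractions from Lebesgue couples onto Hardy couples.

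The noncommutative counterpart of the first stage is due to Pisier \cite{Pis92}, who treated triangular matrices and Schatten-valued Hardy spaces. His method has been extended to subdiagonal algebras \cite{PX03,Bek15,BO17} and, recently, to an abstract setting \cite{Moy26}. It yields the $K$-functional and the real and complex interpolation spaces. To our knowledge, the second stage had no noncommutative counterpart, even for triangular matrices. We provide one here.

Throughout, $\A$ is either a subdiagonal algebra in a semifinite von Neumann algebra $(M,\tau)$, or an arbitrary nest algebra in $M=B(H)$. Definitions are recalled below. The associated Hardy spaces are denoted by $H_p$. More generally, $H_G$ consists of the analytic operators $x$ whose singular value function $\mu(x)$ belongs to $G$. The letter $C$ stands for absolute constants, which may change from line to line.

\begin{thm}\label{thm:main}
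Let $1\leq p<q\leq\infty$.
\begin{enumerate}[{\rm (a)}]
\item If $x,y\in H_p+H_q$ and $K_t(y,H_p,H_q)\leq K_t(x,H_p,H_q)$ for all $t>0$, then $y=Wx$ for a linear operator $W$ of norm at most $c_{p,q}$ on $H_p$ and on $H_q$.
\item A quasi-Banach space $X$ is an interpolation space for $(H_p,H_q)$ if and only if $X=H_G$, with equivalent quasi-norms, for a nonzero quasi-Banach function space $G$ on $(0,\infty)$ which is $p$-head monotone and, if $q<\infty$, $q$-tail monotone.
\item $\Int(H_p,H_q)=\Int(H_1,H_q)\cap\Int(H_p,H_\infty)$.
\end{enumerate}
\end{thm}

When $1<p<q<\infty$, the Riesz projection reduces (a) and (b) to the case of $L_p$-spaces. The difficulty is at the endpoints, above all at $q=\infty$. The restriction $p\geq1$ is necessary: on the disc, (a) and (b) fail whenever $p<1$ (Proposition \ref{prop:p<1}).

Theorem \ref{thm:main} follows from a statement in which no exponents appear. By a {\bf module} we mean a weakly closed subspace $\V$ of $L_1(M)+M$ such that $\V\A\subset\V$. The space of all analytic operators is the main example.

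\begin{thm}\label{thm:retraction}
Let $\V$ be a module and let $y\in\V$. There is a linear operator $T:(L_1+L_\infty)(0,\infty)\to\V$ such that
$$T\mu(y)=y,\qquad \|T\|_{L_1\to L_1(M)}\leq C,\qquad \|T\|_{L_\infty\to M}\leq C.$$
\end{thm}

For matrices, this is a triangular substitute for the Schmidt decomposition. An upper triangular matrix $y$ of any size, with singular values $s_k$, can be written as
$$y=\sum_k s_kz_k,\qquad \|z_k\|_1\leq C,\qquad \Big\|\sum_k\gamma_kz_k\Big\|_\infty\leq C\max_k|\gamma_k|\quad(\gamma_k\in\mathbb C),$$
where all the $z_k$ are upper triangular. An estimate of the $K$-functional controls one level at a time and does not give the last inequality.

Since $T$ is the same for all norms, Theorem \ref{thm:retraction} also describes the interpolation spaces for $(H_E,H_F)$, for arbitrary fully symmetric spaces $E$ and $F$, and it computes every interpolation functor on such a couple with an absolute constant (Theorem \ref{thm:transfer}). It has the following dual form.

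\begin{thm}\label{thm:quotient}
Let $\V$ be a module and let $x\in L_1(M)+M$. There is a linear operator $Q$, of norm at most $C$ on $L_1(M)$ and on $M$, such that $Q$ vanishes on $\V$ and $x-Qx\in\V$. Consequently, the conclusions of Theorem \ref{thm:main} also hold for the quotient couples $(L_p(M)/H_p,L_q(M)/H_q)$.
\end{thm}

Thus $x-Qx$ is a nearly best approximation of $x$ from $\V$ in all fully symmetric norms at once. Simultaneous approximation by triangular operators goes back to \cite{KLW92,Pis92}; see \cite{Jan93} for the general theory. What is new here is that the approximation is produced by a linear operator. For recent work on the geometry of Hardy quotients, see \cite{GHXZ}.

As in \cite{CSZ}, we first prove partition lemmas (Section \ref{sec:partition}), then construct operators (Section \ref{sec:operators}), and finally describe interpolation spaces (Sections \ref{sec:interpolation} and \ref{sec:quotient}). Our partitions are analytic partitions of unity, an idea which in the commutative case comes from Bourgain \cite{Bou84} and Jones; see also \cite{Kis99}. The commutative constructions depend on pointwise estimates, which are improved at will by taking powers. This is not possible for operators, and we proceed as follows. Rubio de Francia's iteration \cite{RdF84} dominates a positive operator by the real part of a \emph{sectorial} analytic operator. The resolvents of the latter give a partition of unity, by estimates in the spirit of Kato \cite{Kat61}. This partition has only a fixed, slow rate of decay. We compensate by writing $y$ as a product of five factors, a variant of Pisier's squaring argument \cite{Pis92}, and partitioning each factor separately.

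\section*{Preliminaries}

\subsection*{Operators on couples}

We refer to \cite{DDP92,PX03} for noncommutative integration. Let $\X(M)$ be the $*$-algebra of $\tau$-measurable operators. Set
$$\Sigma(M)=L_1(M)+M,\qquad \Delta(M)=L_1(M)\cap M,$$
and write $\Sigma$ for $(L_1+L_\infty)(0,\infty)$. The {\bf weak topology} on $\Sigma(M)$ is given by the functionals $x\mapsto\tau(xa)$, $a\in\Delta(M)$.

For a linear map $T:\Sigma(M_1)\to\Sigma(M_2)$, let $\|T\|_{1,\infty}$ be the larger of its norms from $L_1(M_1)$ to $L_1(M_2)$ and from $M_1$ to $M_2$. Since $K_t(x,L_1(M),M)=\int_0^t\mu(x)$, we have $\mu(Tx)\headd\|T\|_{1,\infty}\,\mu(x)$. The converse is known.

\begin{thm}[\cite{Cal66,DDP92}]\label{thm:DDP}
If $x\in\Sigma(M_1)$, $y\in\Sigma(M_2)$ and $\mu(y)\headd\mu(x)$, then $y=Ux$ for some $U$ with $\|U\|_{1,\infty}\leq1$.
\end{thm}

A nonzero quasi-Banach function space $G\subset\Sigma$ is {\bf fully symmetric} if it is $1$-head monotone with constant $1$. We then put $G(M)=\{x:\mu(x)\in G\}$, with quasi-norm $\|\mu(x)\|_G$. This space is complete, because $\mu(\sum x_n)\headd\sum\mu(x_n)$. Every $T$ as above maps $G(M_1)$ to $G(M_2)$ with norm at most $\|T\|_{1,\infty}$.

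We write $\Int(X_0,X_1)$ for the class of quasi-Banach spaces $X$, with continuous inclusions $X_0\cap X_1\subset X\subset X_0+X_1$, on which every operator bounded on $(X_0,X_1)$ is bounded. By the closed graph theorem, the resulting bound is uniform. If $E$ and $F$ are fully symmetric, then every $G\in\Int(E,F)$ becomes fully symmetric under the equivalent quasi-norm $\sup\{\|Uf\|_G:\|U\|_{1,\infty}\leq1\}$. We always use such a quasi-norm.

The following facts about function spaces will be needed.

\begin{thm}\label{thm:functions}
Let $1\leq p<q\leq\infty$, and let $f,g\in(L_p+L_q)(0,\infty)$ satisfy $K_t(g,L_p,L_q)\leq K_t(f,L_p,L_q)$ for all $t>0$.
\begin{enumerate}[{\rm (i)}]
\item There is an operator $S$, of norm at most $c_{p,q}$ on $(L_p,L_q)$, such that $Sf=g$ \cite{Spa78}.
\item If $q<\infty$, then $\mu(g)=g_1+g_2$ with $g_1,g_2\geq0$, $g_1^q\taill|c_{p,q}f|^q$ and $g_2^p\headd|c_{p,q}f|^p$ \cite[Lemma 4.2 and proof of Theorem 4.3]{CSZ}.
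\item A nonzero quasi-Banach function space belongs to $\Int(L_p,L_q)$ if and only if it is $p$-head monotone and, if $q<\infty$, $q$-tail monotone \cite[Theorems 4.1 and 4.3]{CSZ}.
\end{enumerate}
\end{thm}

We shall pass to limits by means of a standard compactness argument.

\begin{lem}\label{lem:limit}
Let $T_\alpha:\Sigma(M_1)\to\Sigma(M_2)$ be a net of linear maps with $\|T_\alpha\|_{1,\infty}\leq c$. Then a subnet converges, pointwise in the weak topology, to a linear map $T$ with $\|T\|_{1,\infty}\leq c$.
\end{lem}

\begin{proof}
Pass to a subnet such that $T_\alpha x$ has a weak$^*$ limit $Tx$ for every $x\in M_1$. For $x\in\Delta(M_1)$ and $a\in\Delta(M_2)$ we have $|\tau(T(x)a)|\leq c\|x\|_1\|a\|_\infty$, so $\|Tx\|_1\leq c\|x\|_1$. Extend $T$ to $L_1(M_1)$ by continuity. The convergence extends as well, since the $T_\alpha$ are uniformly bounded on $L_1(M_1)$.
\end{proof}

\subsection*{Hardy spaces}

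\begin{defi}
Let $\A\subset M$ be a weak$^*$ closed unital subalgebra such that $\tau$ is semifinite on $\D=\A\cap\A^*$. Let $\Eb$ be the trace preserving conditional expectation onto $\D$. The algebra $\A$ is {\bf subdiagonal} if $\Eb$ is multiplicative on $\A$ and $\A+\A^*$ is weak$^*$ dense in $M$.
\end{defi}

This notion is due to Arveson \cite{Arv67}. Examples include the upper triangular matrices, $H_\infty(\Tb)\bar\otimes N$ for any semifinite $N$, and the algebra generated by the positive cone of an ordered group in its von Neumann algebra. We set $H_\infty=\A$, and for $p<\infty$ we let $H_p$ be the closure of $\A\cap L_p(M)$ in $L_p(M)$.

If $\tau(1)<\infty$, then $\A$ is maximal subdiagonal \cite{Exe88} and the following facts hold; see also \cite[Section 8]{PX03}.
\begin{enumerate}[{\rm (H1)}]
\item $H_1\cap L_p(M)=H_p$ for $1\leq p\leq\infty$ \cite{Sai79,BX09}.
\item There is a linear contraction $u\mapsto\tilde u$ on $L_2(M)$ which preserves self-adjointness and satisfies $u+i\tilde u\in H_2$. For $1<p<\infty$, it is bounded on $L_p(M)$ by a constant depending only on $p$ \cite{MW98,Ran98}.
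\item If $b\in L_1(M)$ has a bounded inverse, then $b=va$ with $v\in M$ unitary, $a\in H_1$ and $a^{-1}\in\A$ \cite{Arv67,BX09}. If $b$ is bounded, then $a\in\A$ by (H1).
\end{enumerate}

A {\bf nest algebra} is the algebra $\A$ of all operators in $B(H)$ which leave invariant each member of a given chain of closed subspaces. In this case $\tau$ is the usual trace and $H_p=\A\cap L_p(B(H))$.

For a module $\V$ and a fully symmetric space $G$, set $\V_G=\V\cap G(M)$. Let $\Hc$ be the weak closure of $\A$ in $\Sigma(M)$. It is a module, and we write $H_G=\Hc_G$. This is consistent with the notation $H_p$. Indeed, for a nest algebra $\Hc=\A$. For a subdiagonal algebra and a projection $e\in\D$ of finite trace, the algebra $e\A e$ is subdiagonal in $eMe$. If $x\in\Hc\cap L_p(M)$, then $exe$ lies in the weak closure, hence in the norm closure, of $e\A e$ in $L_1(eMe)$. So $exe\in H_p$ by (H1), and letting $e\uparrow1$ gives $x\in H_p$.

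\section{Partition lemmas}\label{sec:partition}

In this section, $\tau(1)<\infty$ and $\A$ is subdiagonal. No constant depends on $\tau(1)$. Computations take place in $\X(M)$, where every injective operator is invertible.

\subsection{Sectorial majorants}

\begin{lem}\label{lem:accretive}
Let $z,b\in\X(M)$ satisfy $\re z\geq b\geq1$. Then $z$ is invertible, and $\Phi=z^{-1}$ satisfies
$$\Phi^*\Phi\leq b^{-1},\qquad \Phi\Phi^*\leq b^{-1},\qquad \|\Phi\|_2\leq\|b^{-1}\|_2.$$
\end{lem}

\begin{proof}
Put $z_0=b^{-1/2}zb^{-1/2}$. Then $z_0^*z_0\geq2\re z_0-1\geq1$, so $z_0$ has a contractive inverse. Hence $\Phi=b^{-1/2}z_0^{-1}b^{-1/2}$. The first two estimates follow because $b^{-1}\leq1$, and the third follows from H\"older's inequality.
\end{proof}

The next lemma is essentially known (see \cite{Ran98}). We include a short proof.

\begin{lem}\label{lem:resolvent}
If $w\in H_2$ and $\re w\geq0$, then $(1+w)^{-1}\in\A$.
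\end{lem}

\begin{proof}
Let $Y\subset H_2$ be the closure of $(1+w)\A$, and let $\eta$ be the orthogonal projection of $1$ onto $Y$. For $a\in\A$ we have $\eta a\in Y$, so
$$\tau(\eta^*\eta a)=\tau(\eta a)=\tau(\Eb(\eta)a).$$
Taking $a\in\D$ gives $\Eb(\eta)=\Eb(\eta^*\eta)$. Thus $\eta^*\eta-\Eb(\eta)$ is self-adjoint and annihilates $\A$, so it is zero. Moreover, $\Eb(\eta)^2\leq\Eb(\eta^*\eta)=\Eb(\eta)$. It follows that $\eta$ is a contraction, and $\xi=1-\eta$ belongs to $\A$ by (H1).

Now $(1+w)\xi\in Y$ and $\xi\perp Y$, whence
$$0=\re\tau(\xi^*(1+w)\xi)\geq\|\xi\|_2^2.$$
So $1\in Y$, that is, $(1+w)a_n\to1$ in $L_2(M)$ for some $a_n\in\A$. By Lemma \ref{lem:accretive}, $(1+w)^{-1}$ is bounded. Therefore $a_n\to(1+w)^{-1}$ in $L_2(M)$, and (H1) applies.
\end{proof}

Equip $L_{3/2,\infty}(M)$ with the norm $\|x\|_*=\sup_{t>0}t^{-1/3}\int_0^t\mu(x)$. By (H2) and real interpolation, there is an absolute constant $\kappa\geq2$ such that $\|\tilde u\|_*\leq\frac\kappa2\|u\|_*$.

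\begin{lem}\label{lem:majorant}
Let $u_0\in M$ be positive and invertible in $M$. There is $w\in H_2$ whose real part $u$ satisfies
$$u\geq u_0,\qquad -\kappa u\leq\im w\leq\kappa u,\qquad \|u\|_*\leq2\|u_0\|_*.$$
\end{lem}

\begin{proof}
Define $u_{n+1}=|\tilde u_n|$ and $u=\sum_{n\geq0}\kappa^{-n}u_n$. We have $\|u_n\|_2\leq\|u_0\|_2$ and $\|u_n\|_*\leq(\kappa/2)^n\|u_0\|_*$, so the series converges in both norms. Since $\pm\tilde u_n\leq u_{n+1}$, we get $\pm\tilde u\leq\kappa u$. Take $w=u+i\tilde u$.
\end{proof}

\subsection{Analytic partitions of unity}

The first partition lemma replaces the spectral projections $\chi_{[\lambda_j,\lambda_{j+1})}(u)$ by products $r_jc_j$ of analytic operators. We use the conventions $s/0=\infty$ and $\infty/s=\infty$ for $s>0$.

\begin{lem}\label{lem:first partition}
Let $w$ and $u$ be as in Lemma \ref{lem:majorant}. Let $0=\lambda_0<\lambda_1<\dots<\lambda_n<\lambda_{n+1}=\infty$, with $\lambda_{j+1}\geq2\lambda_j$. There are $r_j,c_j\in\A$, $0\leq j\leq n$, of norm at most $C$, such that
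\begin{enumerate}[{\rm (i)}]
\item $\sum_jr_jc_j=1$;
\item $\sum_jc_j^*c_j\leq C$;
\item $r_jr_j^*\leq C\lambda_{j+1}u^{-1}$ for $j<n$;
\item $\|r_j\|_2+\|c_j\|_2\leq C\|\min(1,u/\lambda_j)\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\Phi_0=0$, $\Phi_{n+1}=1$ and $\Phi_j=(1+w/\lambda_j)^{-1}$ for $1\leq j\leq n$. These operators commute, and they belong to $\A$ by Lemma \ref{lem:resolvent}. Let $1\leq j\leq n$. By Lemma \ref{lem:accretive},
\begin{equation}\label{eq:Phi}
\Phi_j^*\Phi_j,\ \Phi_j\Phi_j^*\ \leq\ \min(1,\lambda_j/u).
\end{equation}
Write $w=u^{1/2}(1+ih)u^{1/2}$, where $h=h^*$ and $\|h\|\leq\kappa$. Then
$$\re(w^{-1})=u^{-1/2}(1+h^2)^{-1}u^{-1/2}\geq(1+\kappa^2)^{-1}u^{-1}.$$
Since $1-\Phi_j=(1+\lambda_jw^{-1})^{-1}$, Lemma \ref{lem:accretive} shows that $1-\Phi_j$ is a contraction and that
\begin{equation}\label{eq:1-Phi}
\begin{gathered}
|1-\Phi_j|^2,\ |1-\Phi_j^*|^2\ \leq\ C\min(1,u/\lambda_j),\\
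\|1-\Phi_j\|_2\leq C\|\min(1,u/\lambda_j)\|_2.
\end{gathered}
\end{equation}
The estimates \eqref{eq:Phi} and \eqref{eq:1-Phi} hold trivially for $j=0$ and $j=n+1$.

Fix $0\leq j\leq n$, and let $z=\Phi_k(1-\Phi_l)$ with $k,l\in\{j,j+1\}$. The two factors are commuting contractions. Hence $z^*z$ is dominated both by $\min(1,\lambda_{j+1}/u)$ and by $C\min(1,u/\lambda_j)$. Let $e$ be the spectral projection of $u$ on which the first bound is the smaller one. From $z^*z\leq2ez^*ze+2e^\perp z^*ze^\perp$, and the same inequality for $zz^*$, we obtain
\begin{equation}\label{eq:z}
z^*z,\ zz^*\ \leq\ Cg_j(u),\qquad\text{where } g_j(s)=\min(1,s/\lambda_j,\lambda_{j+1}/s).
\end{equation}
Also, $\|z\|_2\leq C\|\min(1,u/\lambda_j)\|_2$ by \eqref{eq:1-Phi}.

Put $x=\Phi_{j+1}$ and $y=\Phi_j$, and define
\begin{align*}
c_j&=x(1-y)-y(1-x)=x-y,\\
r_j&=2x(1-x)+2y(1-y)+x(1-y)+y(1-x).
\end{align*}
Both are sums of boundedly many operators $\pm z$ of the above form. So they satisfy \eqref{eq:z} and (iv). This gives the norm bounds and (iii). It also gives (ii), because $\sum_jg_j\leq5$ by the lacunarity of $(\lambda_j)$. Finally, $r_jc_j=P(x)-P(y)$ for $P(s)=3s^2-2s^3$. Hence $\sum_jr_jc_j=P(1)-P(0)=1$.
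\end{proof}

The second partition lemma cuts an arbitrary operator $a$ into pieces of size $2^j$, without leaving $a\A$.

\begin{lem}\label{lem:second partition}
Let $\tau(1)=t_0\geq t_1\geq\dots\geq t_n>t_{n+1}=0$, and set
\begin{equation}\label{eq:N}
N_j=\sum_{k=j}^n16^{k-j}t_k,\qquad 0\leq j\leq n.
\end{equation}
Let $a\in M$ satisfy $\tau(\chi_{(2^k,\infty)}(|a|))\leq t_k$ for $1\leq k\leq n+1$. Then $a=\sum_{j=0}^n2^ja_j$, where $a_j\in a\A$ and
$$\sum_ja_j^*a_j\leq C,\qquad \sum_ja_ja_j^*\leq C,\qquad \|a_j\|_1\leq CN_j.$$
\end{lem}

\begin{proof}
{\it Step 1: choice of the partition.} Let $e_0=1$ and $e_k=\chi_{(2^k,\infty)}(|a|)$ for $1\leq k\leq n+1$, so that $e_{n+1}=0$. Note that $\tau(e_k)\leq N_k$ and $N_k\geq16N_{k+1}$. Set
$$u_0=\sum_{k=0}^nN_k^{-2/3}e_k.$$
The projections $e_k$ decrease, so
$$\mu(t,u_0)\leq\sum_{k:\,N_k>t}N_k^{-2/3}\leq2t^{-2/3}.$$
Let $w$ and $u$ be given by Lemma \ref{lem:majorant}. Then $u\geq u_0$ and $\mu(t,u)\leq Ct^{-2/3}$. Apply Lemma \ref{lem:first partition} with $\lambda_j=N_j^{-2/3}$, $1\leq j\leq n$.

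We record two estimates. The first is
\begin{equation}\label{eq:L2}
\|r_j\|_2^2+\|c_j\|_2^2\leq CN_j.
\end{equation}
For $j\geq1$, it follows from (iv) and $\int_0^\infty\min(1,C(N_j/t)^{4/3})\,dt\leq CN_j$. For $j=0$, it follows from $\tau(1)\leq N_0$. Next, let $j<k\leq n$. By (iii) and the inequality $u^{-1}\leq u_0^{-1}$,
$$\|e_kr_j\|^2\leq C\lambda_{j+1}\|e_ku_0^{-1}e_k\|\leq C\lambda_{j+1}/\lambda_k\leq C\,16^{-2(k-j-1)/3}.$$
Therefore
\begin{equation}\label{eq:decay}
\|e_kr_j\|\leq C\,2^{-4(k-j)/3},\qquad j<k\leq n.
\end{equation}

{\it Step 2: the operators $\rho_j=2^{-j}ar_j$.} We claim that
\begin{equation}\label{eq:rho}
\sum_j\rho_j\rho_j^*\leq C,\qquad \|\rho_j\|_2^2\leq CN_j.
\end{equation}
Let $\pi_k=e_k-e_{k+1}$ for $0\leq k\leq n$, and $\pi_k=0$ for all other $k\in\Zb$. The operators $a\pi_k$ add up to $a$, have pairwise orthogonal ranges, and satisfy $\|a\pi_k\|\leq2^{k+1}$. The row matrix $(\rho_j)_j$ is the sum over $d\in\Zb$ of the rows
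$$\rho^{(d)}=\big(2^{-j}a\pi_{j+d}r_j\big)_j.$$
The entries of $\rho^{(d)}$ have pairwise orthogonal ranges. So \eqref{eq:decay} gives
$$\|\rho^{(d)}\|\leq2^{d+1}\max_j\|\pi_{j+d}r_j\|\leq C\,2^d\min(1,2^{-4d/3}).$$
The right-hand side is summable over $\Zb$, which proves the first half of \eqref{eq:rho}.

For the second half, note that $\|a(1-e_{j+1})\|\leq2^{j+1}$ and
$$\|ae_{j+1}\|_2^2\leq\sum_{k>j}4^{k+1}t_k\leq4^{j+1}N_j.$$
Hence $\|\rho_j\|_2\leq2\|r_j\|_2+2N_j^{1/2}\|r_j\|$, and \eqref{eq:L2} applies.

{\it Step 3: conclusion.} Set $a_j=\rho_jc_j\in a\A$. Then $\sum_j2^ja_j=a$. We have
$$\sum_ja_ja_j^*\leq C\sum_j\rho_j\rho_j^*\leq C,\qquad \sum_ja_j^*a_j\leq C\sum_jc_j^*c_j\leq C.$$
Finally, $\|a_j\|_1\leq\|\rho_j\|_2\|c_j\|_2\leq CN_j$.
\end{proof}

\section{Construction of operators}\label{sec:operators}

The numbers $N_j$ in \eqref{eq:N} are too large to control the $L_1$-norm of $a$, but they are small enough to control that of $|a|^5$. This is the reason for the five factors below. We treat bounded operators first, then integrable ones, and then the general case.

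\begin{lem}\label{lem:bounded}
Assume that $\tau(1)<\infty$ and that $\A$ is subdiagonal. Let $y\in M$ and $\e>0$. There is a linear operator $T:\Sigma\to y\A$ such that $T\mu(|y|+\e)=y$ and $\|T\|_{1,\infty}\leq C$.
\end{lem}

\begin{proof}
By homogeneity, we may assume that $\e=2$. Put
$$b=|y|+2,\qquad \nu=\mu(b),\qquad t_k=\tau(\chi_{(32^k,\infty)}(b)).$$
Then $t_0=\tau(1)$, and $\nu>32^k$ exactly on $(0,t_k)$. Let $n$ be the largest index with $t_n>0$, and define $N_j$ by \eqref{eq:N}.

{\it Step 1: factorization.} Set $v_6=1$. Using (H3) successively for $l=5,4,3,2$, write
$$b^{1/5}v_{l+1}=v_la^{(l)},$$
where $v_l$ is unitary and $a^{(l)}$ is an invertible element of $\A$. Then $b^{4/5}=v_2a^{(2)}a^{(3)}a^{(4)}a^{(5)}$. Put
$$a^{(1)}=y\big(a^{(2)}a^{(3)}a^{(4)}a^{(5)}\big)^{-1}=yb^{-4/5}v_2\in y\A.$$
Thus $y=a^{(1)}\cdots a^{(5)}$, and $\mu(a^{(l)})\leq\nu^{1/5}$ for every $l$. Lemma \ref{lem:second partition} applies to each factor, with the same numbers $t_k$. It gives
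$$a^{(l)}=\sum_{j=0}^n2^ja^{(l)}_j.$$
We set $a_j^{(l)}=0$ for $j<0$.

{\it Step 2: grouping by the largest index.} Let $D$ be the set of all $d\in\Zb_+^5$ with at least one zero coordinate, and let $|d|=d_1+\dots+d_5$. Define
$$z_j=\sum_{d\in D}2^{-|d|}\,a^{(1)}_{j-d_1}a^{(2)}_{j-d_2}\cdots a^{(5)}_{j-d_5}\in y\A,\qquad 0\leq j\leq n.$$
Expanding the product $a^{(1)}\cdots a^{(5)}$, we obtain $y=\sum_j32^jz_j$.

In each summand of $z_j$, some factor has index $j$, and hence $L_1$-norm at most $CN_j$. The other factors are bounded by $C$. Since $\sum_d2^{-|d|}\leq32$,
\begin{equation}\label{eq:z1}
\|z_j\|_1\leq CN_j.
\end{equation}
For fixed $d$ and scalars $\gamma_j$, the sum $\sum_j\gamma_ja^{(1)}_{j-d_1}\cdots a^{(5)}_{j-d_5}$ is the product of three matrices: the row $(a^{(1)}_{j-d_1})_j$, a diagonal matrix of norm at most $C\max_j|\gamma_j|$, and the column $(a^{(5)}_{j-d_5})_j$. The row and the column have norm at most $C$. Summing over $d$ gives
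\begin{equation}\label{eq:zinfty}
\Big\|\sum_j\gamma_jz_j\Big\|_\infty\leq C\max_j|\gamma_j|.
\end{equation}

{\it Step 3: the operator.} For $f\in\Sigma$, set
$$Tf=\sum_{j=0}^n\gamma_j(f)z_j,\qquad \gamma_j(f)=\frac{32^j}{N_j}\sum_{k=j}^n16^{k-j}\int_0^{t_k}\frac{f(s)}{\nu(s)}\,ds.$$
We have $\gamma_j(\nu)=32^j$, so $T\nu=y$. For $k\geq j$ we have $\nu>32^j$ on $(0,t_k)$. Hence $|\gamma_j(f)|\leq\|f\|_\infty$, and \eqref{eq:zinfty} gives $\|Tf\|_\infty\leq C\|f\|_\infty$. Finally,
$$\sum_jN_j|\gamma_j(f)|\leq\sum_k16^k\Big(\sum_{j\leq k}2^j\Big)\int_0^{t_k}\frac{|f|}{\nu}
\leq2\int_0^{t_0}\frac{|f|}{\nu}\sum_{k:\,32^k<\nu}32^k\leq4\|f\|_1.$$
By \eqref{eq:z1}, this yields $\|Tf\|_1\leq C\|f\|_1$.
\end{proof}

\begin{lem}\label{lem:integrable}
Assume that $\tau(1)<\infty$ and that $\A$ is subdiagonal. Let $0\leq x\in L_1(M)$, and let $Y$ be the closure of $x\A\cap M$ in $L_1(M)$. Then $x\in Y$, and there is $T:\Sigma\to Y$ such that $T\mu(x)=x$ and $\|T\|_{1,\infty}\leq C$.
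\end{lem}

\begin{proof}
By (H3), $1+x=va$ with $v$ unitary, $a\in H_1$ and $a^{-1}\in\A$. The operator $xa^{-1}=x(1+x)^{-1}v$ is bounded. Choose $a_m\in\A$ converging to $a$ in $L_1(M)$. Then $y_m=xa^{-1}a_m$ belongs to $x\A\cap M$ and converges to $x$ in $L_1(M)$.

Let $T_m$ be given by Lemma \ref{lem:bounded} for $y_m$ and $\e=1/m$. Its range lies in $Y$. Since
$$\|\mu(|y_m|+1/m)-\mu(x)\|_1\leq\|y_m-x\|_1+\tau(1)/m\to0,$$
we have $T_m\mu(x)\to x$ in $L_1(M)$. As $Y$ is weakly closed, Lemma \ref{lem:limit} provides $T$.
\end{proof}

The next lemma allows us to treat both classes of algebras at once.

\begin{lem}\label{lem:local}
Let $\A$ be a subdiagonal algebra or a nest algebra. There is a net of contractions $R_\alpha\in\A$, converging weak$^*$ to $1$, with the following property. For each $\alpha$, there are a projection $e\in M$ of finite trace and a subdiagonal algebra $\B\subset eMe$ such that $R_\alpha=R_\alpha e$ and $R_\alpha\B\subset\A$.
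\end{lem}

\begin{proof}
If $\A$ is subdiagonal, let $R_\alpha=e$ run through a net of projections of finite trace in $\D$ which increases to $1$, and take $\B=e\A e$.

Let $\A$ be the algebra of a nest $\mathcal N$. By the Erdos density theorem \cite{Erd68}, there is a net of finite rank contractions $R_\alpha\in\A$ converging strongly to $1$. Fix $R=R_\alpha$, and let $e$ be the projection onto the range $K$ of $R^*$. The subspaces $K\cap N^\perp$, $N\in\mathcal N$, form a finite chain. Let $\B$ consist of all $b\in B(K)$ such that $b^*$ leaves this chain invariant. This is an algebra of block triangular matrices, so it is subdiagonal. For $b\in\B$ and $N\in\mathcal N$,
$$(Rb)^*N^\perp\subset b^*(K\cap N^\perp)\subset N^\perp.$$
Hence $Rb\in\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retraction}]
Let $R_\alpha$, $e$ and $\B$ be as in Lemma \ref{lem:local}, and set $y_\alpha=yR_\alpha$. Then $y_\alpha\to y$ weakly, $\mu(y_\alpha)\leq\mu(y)$, and $y_\alpha\B\subset y\A\subset\V$. In the polar decomposition $y_\alpha=v|y_\alpha|$, we have $|y_\alpha|\in L_1(eMe)$. Let $T_\alpha'$ be given by Lemma \ref{lem:integrable} for $|y_\alpha|$ and $\B$. Define
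$$T_\alpha f=v\,T_\alpha'\Big(\frac{\mu(y_\alpha)}{\mu(y)}f\Big),\qquad f\in\Sigma,$$
with the convention $0/0=0$. Then $\|T_\alpha\|_{1,\infty}\leq C$ and $T_\alpha\mu(y)=y_\alpha$. The range of $T_\alpha$ lies in the $L_1$-closure of $y_\alpha\B$, and therefore in $\V$. Since $\V$ is weakly closed, Lemma \ref{lem:limit} completes the proof.
\end{proof}

By Lemma \ref{lem:integrable}, each $y_\alpha$ above is an $L_1$-limit of bounded elements of $y_\alpha\B$. So the proof also shows that
\begin{equation}\label{eq:density}
\V\cap\Delta(M)\ \text{is weakly dense in}\ \V.
\end{equation}

\section{Interpolation spaces for the couple $(H_p,H_q)$}\label{sec:interpolation}

\subsection{A transfer theorem}

Let $\Z=\V$ be a module, and write $x^\sharp=\mu(x)$ for $x\in\Z$. Theorems \ref{thm:DDP} and \ref{thm:retraction} give the following property.
\begin{enumerate}[{\rm (R)}]
\item[{\rm (R)}] For every $x\in\Z$, there are linear maps $A_x:\Z\to\Sigma$ and $B_x:\Sigma\to\Z$ with $A_xx=x^\sharp$ and $B_xx^\sharp=x$. For every fully symmetric space $G$, they map $\Z_G$ to $G$ and $G$ to $\Z_G$, respectively, with norms at most $C$.
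\end{enumerate}
In particular, $x\in\Z_G$ if and only if $x^\sharp\in G$, and the two quasi-norms are equivalent. The proofs of Theorems \ref{thm:transfer} and \ref{thm:main} use no other property of $\Z$, and we shall apply them to quotients in Section \ref{sec:quotient}.

\begin{thm}\label{thm:transfer}
Let $E$ and $F$ be fully symmetric Banach function spaces.
\begin{enumerate}[{\rm (i)}]
\item For every exact interpolation functor $\mathcal F$, we have $\mathcal F(\Z_E,\Z_F)=\Z_{\mathcal F(E,F)}$, and the norms are equivalent with an absolute constant. In particular, $K_t(x,\Z_E,\Z_F)$ and $K_t(x^\sharp,E,F)$ are equivalent with an absolute constant.
\item Let $x,y\in\Z_E+\Z_F$. Some operator bounded on $(\Z_E,\Z_F)$ maps $x$ to $y$ if and only if some operator bounded on $(E,F)$ maps $x^\sharp$ to $y^\sharp$. The infima of the norms of such operators are equivalent with an absolute constant.
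\item Up to equivalence of quasi-norms, $\Int(\Z_E,\Z_F)=\{\Z_G:G\in\Int(E,F)\}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), apply the functor to $A_x$ and $B_x$. For (ii), if $Wx=y$ then $A_yWB_xx^\sharp=y^\sharp$, and if $Sx^\sharp=y^\sharp$ then $B_ySA_xx=y$.

We prove (iii). Let $G\in\Int(E,F)$. By (R) and (i), $\Z_G$ is an intermediate space for $(\Z_E,\Z_F)$. If $W$ is bounded on this couple and $x\in\Z_G$, then (ii) gives $\|(Wx)^\sharp\|_G\leq c\|W\|\,\|x^\sharp\|_G$, with $c$ depending only on $G$, $E$ and $F$. Hence $\Z_G\in\Int(\Z_E,\Z_F)$.

Conversely, let $X\in\Int(\Z_E,\Z_F)$. We use the construction of Aronszajn and Gagliardo \cite{AG65}. Let $\mathcal L$ be the set of contractions from the couple $(E,F)$ to the couple $(\Z_E,\Z_F)$. Let $G$ consist of all $f\in E+F$ such that $Sf\in X$ for every $S\in\mathcal L$ and
$$\|f\|_G=\|f\|_{E+F}+\sup_{S\in\mathcal L}\|Sf\|_X<\infty.$$
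Then $E\cap F\subset G\subset E+F$ continuously. If $(f_m)$ is a Cauchy sequence in $G$, then it converges in $E+F$ to some $f$, and $Sf_m\to Sf$ in $X$ uniformly in $S\in\mathcal L$. So $G$ is complete. By construction, every contraction on $(E,F)$ is a contraction on $G$. Thus $G\in\Int(E,F)$, and $G$ is fully symmetric by Theorem \ref{thm:DDP}.

If $x\in X$ and $S\in\mathcal L$, then $Sx^\sharp=(SA_x)x$, and $SA_x$ has norm at most $C$ on $(\Z_E,\Z_F)$. Hence $\|x^\sharp\|_G\leq c_X\|x\|_X$. If $x^\sharp\in G$, then $x=B_xx^\sharp\in X$ and $\|x\|_X\leq C\|x^\sharp\|_G$. Therefore $X=\Z_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the theorem for the spaces $\Z_p=\Z_{L_p}$. The statement in the introduction is the case $\Z=\Hc$.

Assertion (a) follows from parts (i) and (ii) of Theorem \ref{thm:transfer} and Theorem \ref{thm:functions}(i). Assertion (b) follows from Theorem \ref{thm:transfer}(iii) and Theorem \ref{thm:functions}(iii).

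By the Riesz-Thorin theorem, $\Int(L_p,L_q)\subset\Int(L_1,L_q)\cap\Int(L_p,L_\infty)$. With Theorem \ref{thm:transfer}(iii), this gives one inclusion in (c). For the other one, we may assume that $1<p<q<\infty$. Let
$$X=\Z_{G_1}=\Z_{G_2},\qquad G_1\in\Int(L_1,L_q),\quad G_2\in\Int(L_p,L_\infty).$$
The spaces $G_1$ and $G_2$ may differ, but each $B_y$ maps both of them boundedly into $X$. We have
$$G_1\cap G_2\subset(L_1+L_q)\cap(L_p+L_\infty)=L_p+L_q,$$
$$L_p\cap L_q=(L_1\cap L_q)+(L_p\cap L_\infty)\subset G_1+G_2.$$
Hence $\Z_p\cap\Z_q\subset X\subset\Z_p+\Z_q$ continuously.

Let $W$ be a contraction on $(\Z_p,\Z_q)$, let $x\in X$, and put $y=Wx$. By Theorem \ref{thm:transfer}(i), $K_t(y^\sharp,L_p,L_q)\leq CK_t(x^\sharp,L_p,L_q)$ for all $t>0$. By Theorem \ref{thm:functions}(ii),
$$y^\sharp=g_1+g_2,\qquad g_1^q\taill(cx^\sharp)^q,\qquad g_2^p\headd(cx^\sharp)^p,$$
where $c$ depends only on $p$ and $q$. The space $G_1$ is $q$-tail monotone and $G_2$ is $p$-head monotone. So $g_i\in G_i$, with quasi-norm at most a constant multiple of $\|x\|_X$. It follows that $y=B_yg_1+B_yg_2$ belongs to $X$, with the same kind of bound.
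\end{proof}

\subsection{The range $p<1$}

For function spaces, the description in \cite{CSZ} is valid for all $p>0$. For Hardy spaces, it stops at $p=1$. Below this exponent, operators detect oscillation as well as size.

\begin{prop}\label{prop:p<1}
Let $\A=H_\infty(\Tb)$, $0<p<1$ and $p<r<q\leq\infty$. Set
$$y(z)=(1-z)^{-1/r},\qquad \theta(z)=\exp\Big(-\frac{1+z}{1-z}\Big).$$
No operator bounded on $(H_p,H_q)$ maps $\theta y$ to $y$. Consequently, $(H_p,H_q)$ is not a Calder\'on-Mityagin couple, and it has an interpolation space which is not of the form $H_G$.
\end{prop}

\begin{proof}
In this proof, $c$ denotes constants independent of $\delta$ and $\e$. Let $dA$ be the area measure on the disc. By \cite{DRS69}, every bounded functional $\ell$ on $H_p$ satisfies
$$|\ell(f)|\leq c_p\|\ell\|\,I(f),\qquad\text{where } I(f)=\int_{|z|<1}|f(z)|(1-|z|)^{1/p-2}\,dA(z).$$
Fix $0<\beta<1/p-1$ and an integer $m>1/p+\beta$. For $0<\delta<1$, put
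$$\varphi(z)=\Big(\frac{\delta}{\delta+1-z}\Big)^m,\qquad y_1=y(1-\varphi)^m,\qquad y_0=y-y_1.$$
In the disc we have
$$|y_0|\leq c|1-z|^{-1/r}\min\Big(1,\frac{\delta}{|1-z|}\Big)^m,\qquad |y_1|\leq c\max(|1-z|,\delta)^{-1/r}.$$
The second estimate gives $\|\theta y_1\|_q\leq c\delta^{1/q-1/r}$. Next,
$$|\theta(z)|=\exp\Big(-\frac{1-|z|^2}{|1-z|^2}\Big)\leq c\,\frac{|1-z|^{2\beta}}{(1-|z|)^\beta},$$
and the measure $(1-|z|)^{1/p-2-\beta}dA$ gives mass at most $cs^{1/p-\beta}$ to the set $\{|1-z|<s\}$. Summing over dyadic values of $s$, we obtain $I(\theta y_0)\leq c\delta^{1/p-1/r+\beta}$.

Suppose that $W$ is bounded on $(H_p,H_q)$ and $W(\theta y)=y$. The functional $f\mapsto(Wf)(1-\e)$ has norm at most $c\e^{-1/p}$ on $H_p$ and at most $c\e^{-1/q}$ on $H_q$. Applying it to $\theta y=\theta y_0+\theta y_1$ gives
$$\e^{-1/r}\leq c\e^{-1/p}\delta^{1/p-1/r+\beta}+c\e^{-1/q}\delta^{1/q-1/r}.$$
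With $\delta=L\e$, this reads $1\leq cL^{1/p-1/r+\beta}\e^\beta+cL^{1/q-1/r}$. Letting $\e\to0$ and then $L\to\infty$ yields a contradiction.

The functions $y$ and $\theta y$ have the same modulus on $\Tb$, so their $K$-functionals for $(H_p,H_q)$ are equivalent \cite[Remark 1.10]{Pis92}. Hence the couple is not a Calder\'on-Mityagin couple. Finally, the orbit of $\theta y$ under all operators bounded on the couple, with its quotient quasi-norm, is an interpolation space. (It contains $H_p\cap H_q$, as rank one operators show.) This space contains $\theta y$ but not $y$.
\end{proof}

We do not have a description of all interpolation spaces for $(H_p,H_q)$ when $p<1$.

\section{Interpolation spaces for couples of quotients}\label{sec:quotient}

The adjoint $\A^*$ of a subdiagonal algebra or a nest algebra is of the same kind. Hence Theorem \ref{thm:retraction} also holds for weakly closed left $\A$-modules. Let $C_0$ be the constant in that theorem.

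\begin{proof}[Proof of Theorem \ref{thm:quotient}]
{\it Step 1: existence of $Q$.} Let $\mathcal K$ be the set of all $Qx$, where $Q:\Sigma(M)\to\Sigma(M)$ is linear, vanishes on $\V$ and satisfies $\|Q\|_{1,\infty}\leq C_0$. This set is convex, and it is weakly compact by Lemma \ref{lem:limit}. We must show that it meets $x+\V$. If it does not, then the Hahn-Banach theorem gives $a\in\Delta(M)$ such that $\tau(va)=0$ for all $v\in\V$ and
\begin{equation}\label{eq:separation}
\re\tau(ka)<\re\tau(xa),\qquad k\in\mathcal K.
\end{equation}

Let $\W$ be the weak closure of $\A a$. Since $\V\A\subset\V$, we have $\tau(vw)=0$ for $v\in\V\cap\Delta(M)$ and $w\in\W$. By \eqref{eq:density}, the same equality holds for $v\in\V$ and $w\in\W\cap\Delta(M)$.

Theorem \ref{thm:DDP} and the left-handed version of Theorem \ref{thm:retraction} provide $P:\Sigma(M)\to\W$ with $Pa=a$ and $\|P\|_{1,\infty}\leq C_0$. Let $Q:M\to M$ be the adjoint of the restriction of $P$ to $L_1(M)$, so that
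\begin{equation}\label{eq:transpose}
\tau(Q(z)b)=\tau(zP(b)),\qquad b\in\Delta(M).
\end{equation}
For $z\in\Delta(M)$, this identity gives $\|Qz\|_1\leq C_0\|z\|_1$. Hence $Q$ extends to $\Sigma(M)$ with $\|Q\|_{1,\infty}\leq C_0$, and \eqref{eq:transpose} holds for all $z\in\Sigma(M)$. Since $P$ maps $\Delta(M)$ into $\W\cap\Delta(M)$, the operator $Q$ vanishes on $\V$. So $Qx\in\mathcal K$. But
$$\tau(Q(x)a)=\tau(xP(a))=\tau(xa),$$
which contradicts \eqref{eq:separation}.

{\it Step 2: the quotient couples.} Let $\Z=\Sigma(M)/\V$. For a fully symmetric space $G$, let $\Z_G=G(M)/\V_G$, viewed as a subspace of $\Z$. Given $z=x+\V$, choose $Q$ as in Step 1 and set $z^\sharp=\mu(Qx)$. By Theorem \ref{thm:DDP}, there are $U$ and $U'$ with $\|U\|_{1,\infty},\|U'\|_{1,\infty}\leq1$ such that $U(Qx)=z^\sharp$ and $U'z^\sharp=Qx$. Define
$$A_z(x'+\V)=UQx',\qquad B_zf=U'f+\V.$$
The map $A_z$ is well defined because $Q$ vanishes on $\V$, and $B_zz^\sharp=z$ because $x-Qx\in\V$. Thus $\Z$ has property (R). Theorem \ref{thm:transfer} and the proof of Theorem \ref{thm:main} now apply to $\Z$. Taking $\V=\Hc$ gives the second assertion.
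\end{proof}

\end{document}
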